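\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amscd}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\oL}{\overline L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tor}{tor}

\begin{document}

\title{Polynomial duality characterizes homology manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krushkal and Renardy extended the planar duality of the Tutte polynomial to a four-variable polynomial of a triangulated closed oriented $2n$-manifold. We determine the scope of this duality. The polynomial is extended to regular cell complexes of any dimension, over any field, and we prove that a finite connected complex satisfies the duality relation if and only if it is an orientable homology manifold.

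For the original four-variable polynomial we classify the polyhedra of pure dimension $2n$ on which duality holds for every regular cell structure. They include singular spaces for each $n\geq 2$. With intersection homology the four-variable duality holds on every oriented $2n$-dimensional pseudomanifold, and duality in the middle perversity characterizes Witt spaces.
\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomials of a planar graph and of its dual differ by an exchange of the two variables. Krushkal \cite{Krushkal} found a four-variable polynomial with a similar symmetry for graphs on orientable surfaces, and Krushkal and Renardy \cite{KR} carried it to higher dimensions. Their main theorem states that if $K$ is a triangulation of a closed oriented $2n$-manifold and $K^*$ is the dual complex, then
\begin{equation}\label{KR duality}
P_K(X,Y,A,B)=P_{K^*}(Y,X,B,A).
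\end{equation}
Here $P_K$ is a sum over the subcomplexes lying between the $(n-1)$-skeleton and the $n$-skeleton. The exponents of $X$ and $Y$ count homology classes of the subcomplex which die in the manifold, and those of $A$ and $B$ are ranks of the intersection form.

This symmetry has been extended in several directions. Butler \cite{Butler} treated non-orientable surfaces. Bajo, Burdick and Chmutov \cite{BBC} added torsion weights for spheres of any dimension. Graphs in pseudosurfaces are studied in \cite{HM, DEE}. The rank identities behind (\ref{KR duality}) also appear, in arbitrary dimension, in work on homological percolation \cite{BS, DKS, DS}.

The proof of (\ref{KR duality}) matches each subcomplex with its complement. An equality of polynomials is a much weaker statement than such a matching, and both sides make sense for singular complexes. The purpose of this paper is to find out exactly when the equality holds.

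We define a polynomial $\cP_K$ for a finite connected regular cell complex $K$ of any dimension $d\geq 1$, by summing over all subcomplexes and recording all homological degrees. Our main result, theorem \ref{main theorem}, is that
$$\cP_K(\mathbf X,\mathbf A,\mathbf B)=\cP_{K^*}(\mathbf X^{\rm rev},\mathbf B,\mathbf A)$$
holds if and only if $K$ is an orientable homology manifold. For manifolds the identity holds term by term, and (\ref{KR duality}) is a special case. The converse does not assume that $K$ is pure or that it carries a cycle of dimension $d$, and it uses very little of the polynomial. Let $k_i(L)$ be the dimension of the kernel of $H_i(L)\to H_i(K)$, and let $\oL$ be the subcomplex of $K^*$ complementary to $L$. It is enough that for each $i$ the polynomials
$$\sum_L X^{k_i(L)}\qquad\text{and}\qquad \sum_L X^{k_{d-1-i}(\oL)}$$
have the same leading term and the same derivative at $X=1$.

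The four-variable identity (\ref{KR duality}) holds on a larger class of spaces, which is determined in theorem \ref{classification}. A polyhedron of pure dimension $2n$ satisfies it for all regular cell structures exactly when three conditions hold: it has a fundamental class; its local homology in degrees $2n$ and $2n-1$ is that of a manifold outside a set of dimension less than $n$; and the cap product is bijective on $H^n$ and injective on $H^{n+1}$. For other pseudomanifolds, theorem \ref{IH theorem} restores (\ref{KR duality}) by means of intersection homology. It also shows that duality in the middle perversity holds exactly for Witt spaces.

The term-by-term identities for manifolds and for intersection homology are consequences of the duality theorems of Lefschetz and of Goresky--MacPherson \cite{GM}. The main work here is in the converses. It uses the filtration by dual skeleta, which Zeeman \cite{Zeeman} and McCrory \cite{McCrory2} used to study the failure of Poincar\'e duality. A different global characterization of homology manifolds, in terms of the diagonal class, is due to McCrory \cite{McCrory1}.

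Section \ref{background} reviews dual blocks and the cap product. The polynomial $\cP$ is defined in section \ref{polynomial section}, where its duality for manifolds is proved, and the converse is established in section \ref{converse section}. Section \ref{middle section} treats the four-variable polynomial, and section \ref{examples} gives examples. Intersection homology and torsion are discussed in section \ref{generalizations}. Section \ref{questions} lists some questions which remain open.

\section{Background}\label{background}

Homology and cohomology have coefficients in a fixed field $F$, unless stated otherwise. Throughout, $K$ is a finite connected regular cell complex of dimension $d\geq1$, for example a simplicial complex. Thus closed cells are embedded balls, and the incidence number $[\tau:\sigma]$ is $\pm1$ whenever $\sigma$ is a face of $\tau$ of codimension one. The empty set counts as a subcomplex. The complex is \emph{pure} if all its maximal cells have dimension $d$.

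Let $f_j$ be the number of $j$-cells, $\beta_j=\dim H_j(K)$, and let $r_j$ be the rank of the boundary map $C_j(K)\to C_{j-1}(K)$. Then $r_0=r_{d+1}=0$ and
\begin{equation}\label{count}
f_j=r_j+\beta_j+r_{j+1}.
\end{equation}

\subsection{Dual blocks}
The barycentric subdivision of $K$ has a vertex $\hat\sigma$ for each cell $\sigma$ and a simplex for each flag $\sigma_0<\dots<\sigma_t$ of cells. The \emph{dual block} $D\sigma$ consists of the flags of cells $\geq\sigma$. It has dimension at most $d-\dim\sigma$, and it is a cone on the complex $\dot D\sigma$ of flags of cells $>\sigma$. The blocks form the dual complex $K^*$.

For a subcomplex $L\subset K$, let $\oL$ be the union of the blocks dual to the cells not in $L$. It is a deformation retract of $K\sm L$. The \emph{dual skeleta} are
$$D_p=\overline{K^{(d-p-1)}},\qquad \emptyset=D_{-1}\subset D_0\subset\dots\subset D_d=K,\qquad \dim D_p\leq p.$$
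Set
$$h_q(\sigma)=H_q(D\sigma,\dot D\sigma)\cong\widetilde H_{q-1}(\dot D\sigma),\qquad W_\sigma=h_{d-\dim\sigma}(\sigma),\qquad b_\sigma=\dim W_\sigma .$$
If $L_2$ is obtained from $L_1$ by adding a set $S$ of cells of equal dimension, then
\begin{equation}\label{blocks}
H_q(\oL_1,\oL_2)=\bigoplus_{\sigma\in S}h_q(\sigma).
\end{equation}
The open star of $\hat\sigma$ is the product of the open cell $\sigma$ with the open cone on $\dot D\sigma$. So for a point $x$ of this open cell,
\begin{equation}\label{local}
H_{q+\dim\sigma}(K,K\sm x)\cong h_q(\sigma).
\end{equation}

\begin{Definition}
$K$ is a \emph{homology manifold} if every cell satisfies $b_\sigma=1$ and $h_q(\sigma)=0$ for $q<d-\dim\sigma$. A \emph{fundamental class} of a pure complex is a $d$-cycle in which every $d$-cell has a non-zero coefficient. A pure complex is \emph{orientable} if it has a fundamental class.
\end{Definition}

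These notions depend only on $F$ and the underlying space. A homology manifold is pure, since $h_0(\sigma)=F$ for a maximal cell $\sigma$.

\subsection{The cap product}
Let $\mu=\sum\mu_\tau\tau$ be any $d$-cycle. For a $j$-cell $\sigma$ with dual cochain $\sigma^*$, put
$$\varphi(\sigma^*)=\sum_{\sigma=\sigma_j<\dots<\sigma_d}\mu_{\sigma_d}\,[\sigma_d:\sigma_{d-1}]\cdots[\sigma_{j+1}:\sigma_j]\;(\hat\sigma_j,\dots,\hat\sigma_d),$$
where $\dim\sigma_t=t$. Then $\partial\varphi=\varphi\delta$. Indeed, omitting the first vertex gives $\varphi(\delta\sigma^*)$, omitting an inner vertex gives zero since $\partial^2=0$, and omitting the last gives zero since $\partial\mu=0$. Up to sign, the induced map
$$\Phi\colon H^j(K)\longrightarrow H_{d-j}(K)$$
is the cap product with $\mu$, cf.\ \cite{McCrory2}. For subcomplexes $L_1\subset L_2$, the map $\varphi$ induces a chain map $C^{d-*}(L_2,L_1)\to C_*(\oL_1,\oL_2)$. Denote its cokernel by $Q(L_2,L_1)$, or by $Q_\sigma$ if $L_2\sm L_1$ is the single cell $\sigma$.

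\begin{lemma}\label{cap lemma}
Suppose $\mu$ is a fundamental class. Then these chain maps are injective, and for $L_1\subset L_2\subset L_3$ there is an exact sequence
\begin{equation}\label{Q sequence}
0\to Q(L_3,L_2)\to Q(L_3,L_1)\to Q(L_2,L_1)\to 0.
\end{equation}
Moreover:
\begin{enumerate}
\item $H_t(Q_\sigma)$ is $h_t(\sigma)$ for $t\neq d-\dim\sigma$, and has dimension $b_\sigma-1$ for $t=d-\dim\sigma$.
\item If $H_t(Q_\sigma)=0$ for all cells $\sigma$ of $L_2\sm L_1$, then $H_t(Q(L_2,L_1))=0$.
\item If $b_\sigma=1$ for all $j$-cells, then $\varphi$ maps the space $Z^j(K)$ of cocycles isomorphically onto $H_{d-j}(D_{d-j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
As graded vector spaces, both complexes split into summands indexed by the cells $\sigma$ of $L_2\sm L_1$. These are the line through $\sigma^*$ and the span of the flags starting at $\sigma$. The map $\varphi$ respects the splitting and $\varphi(\sigma^*)\neq0$. This gives injectivity and (\ref{Q sequence}). Statement (1) holds because $\varphi(\sigma^*)$ is a non-zero relative cycle of top dimension in $(D\sigma,\dot D\sigma)$, and (2) follows by adding one cell at a time.

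In (3), a top-dimensional cycle of $D_{d-j}$ is a sum of elements of the spaces $W_\sigma$, so it equals $\varphi(c)$ for a unique $j$-cochain $c$. By injectivity, $\varphi(c)$ is a cycle exactly when $\delta c=0$.
\end{proof}

\section{A polynomial invariant in all dimensions}\label{polynomial section}

Fix a $d$-cycle $\mu$, and let $N$ be a subcomplex of $K$ or of $K^*$. Define
$$k_i(N)=\dim\ker\big(H_i(N)\to H_i(K)\big),\qquad V_i(N)={\rm image}\,\big(H_i(N)\to H_i(K)\big),$$
$$V_i^\perp(N)=\Phi\big(\ann V_{d-i}(N)\big)\subset H_i(K),$$
where the annihilator is taken in $H^{d-i}(K)$. When $\Phi$ is bijective, it defines the intersection pairing, which is non-degenerate and symmetric up to sign. In that case $V_i^\perp(N)$ is the orthogonal complement of $V_{d-i}(N)$. Following \cite{KR}, set
$$s_i(N)=\dim V_i/(V_i\cap V_i^\perp),\qquad s_i^\perp(N)=\dim V_i^\perp/(V_i\cap V_i^\perp).$$

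\begin{Definition}\label{definition P}
For a family $\cS$ of subcomplexes of $K$, let
$$\cP_{\cS}(\mathbf X,\mathbf A,\mathbf B)=\sum_{L\in\cS}\ \prod_{i=0}^{d-1}X_i^{k_i(L)}\prod_{i=0}^{d}A_i^{s_i(L)}B_i^{s_i^\perp(L)},$$
and let $\cP_{\overline\cS}$ be the same sum with $\oL$ in place of $L$ in the exponents. When $\cS$ consists of all subcomplexes, we write $\cP_K$ and $\cP_{K^*}$.
\end{Definition}

Note that the exponents $k_i$ do not depend on $\mu$. Write $\mathbf X^{\rm rev}=(X_{d-1},\dots,X_0)$.

\begin{theorem}\label{duality theorem}
Let $K$ be a homology manifold with fundamental class $\mu$. Then for every family $\cS$,
\begin{equation}\label{general duality}
\cP_{\cS}(\mathbf X,\mathbf A,\mathbf B)=\cP_{\overline\cS}(\mathbf X^{\rm rev},\mathbf B,\mathbf A).
\end{equation}
\end{theorem}

\begin{proof}
By lemma \ref{cap lemma} all the complexes $Q(L_2,L_1)$ are acyclic. So $\varphi$ identifies $H_{d-i}(\oL)\to H_{d-i}(K)$ with $H^i(K,L)\to H^i(K)$. The image of the latter map is $\ann V_i(L)$. Its kernel is the cokernel of $H^{i-1}(K)\to H^{i-1}(L)$, which has dimension $k_{i-1}(L)$. Therefore
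$$k_{d-i}(\oL)=k_{i-1}(L),\qquad V_{d-i}(\oL)=V^\perp_{d-i}(L).$$
Taking orthogonal complements gives $V_i^\perp(\oL)=V_i(L)$. So the terms indexed by $L$ on the two sides of (\ref{general duality}) are equal.
\end{proof}

Suppose $d=2n$. For a set $S$ of $n$-cells let $L_S=K^{(n-1)}\cup S$, and define
\begin{equation}\label{four variables}
P_K(X,Y,A,B)=\sum_S X^{k_{n-1}(L_S)}\,Y^{k_n(L_S)}A^{s_n(L_S)}B^{s_n^\perp(L_S)}.
\end{equation}
Define $P_{K^*}$ in the same way using $\oL_S$. For a manifold, both $H_{n-1}(L_S)$ and $H_{n-1}(\oL_S)$ map onto $H_{n-1}(K)$, so the exponent of $X$ is a difference of Betti numbers. Thus for $F=\mathbb R$ these are the polynomials of \cite{KR}, and (\ref{general duality}) specializes to (\ref{KR duality}). For $F=\mathbb Z/2$ the theorem covers all closed triangulated manifolds, orientable or not.

\section{Duality and homology manifolds}\label{converse section}

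\begin{theorem}\label{main theorem}
For a finite connected regular cell complex $K$ of dimension $d\geq1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is an orientable homology manifold.
\item[(b)] $\cP_K(\mathbf X,\mathbf A,\mathbf B)=\cP_{K^*}(\mathbf X^{\rm rev},\mathbf B,\mathbf A)$ for some $d$-cycle $\mu$.
\item[(c)] For $0\leq i\leq d-1$, the polynomials $\sum_L X^{k_i(L)}$ and $\sum_L X^{k_{d-1-i}(\oL)}$, summed over all subcomplexes $L$, have the same leading term and the same derivative at $X=1$.
\end{enumerate}
\end{theorem}

The leading terms will force $b_\sigma=1$ for all cells, together with Poincar\'e duality for $K$. The derivatives will then rule out the remaining local homology. We begin with three lemmas.

\begin{lemma}\label{bound lemma}
For $1\leq j\leq d$, the maximum of $k_{j-1}(L)$ over all subcomplexes is $r_j$, and it is attained at $L=K^{(j-1)}$. If $j=1$ or $K$ is pure, it is attained nowhere else.
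\end{lemma}

\begin{proof}
With $B_{j-1}$ denoting boundaries,
$$k_{j-1}(L)=\dim\big(B_{j-1}(K)\cap C_{j-1}(L)\big)-\dim B_{j-1}(L)\leq r_j.$$
Equality holds exactly when $L$ contains no $j$-cell and contains every $(j-1)$-dimensional face of a $j$-cell. If $K$ is pure, this forces $L=K^{(j-1)}$. The same is true for $j=1$, since every vertex lies on an edge.
\end{proof}

\begin{lemma}\label{inequality lemma}
Let $0\leq j\leq d$ and $p=d-j$. Suppose $k_p(D_p)\leq r_j$ and $k_{p-1}(D_{p-1})\leq r_{j+1}$. Then
\begin{equation}\label{inequality}
\sum_{\dim\sigma=j}(b_\sigma-1)\leq\beta_{d-j}-\beta_j.
\end{equation}
If equality holds, then
\begin{equation}\label{tight}
k_p(D_p)=r_j,\qquad k_{p-1}(D_{p-1})=r_{j+1},\qquad V_p(D_p)=H_p(K).
\end{equation}
If equality holds for $j=d-1$, $K$ is pure, and $b_\sigma=1$ for all $(d-1)$-cells, then $K$ is orientable.
\end{lemma}

\begin{proof}
By (\ref{blocks}) there is an exact sequence
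$$0\to H_p(D_p)\to\bigoplus_{\dim\sigma=j}W_\sigma\to H_{p-1}(D_{p-1})\to H_{p-1}(D_p).$$
Let $\kappa$ be the dimension of the kernel of the last map, so that $\kappa\leq k_{p-1}(D_{p-1})$. Then
$$\sum_{\dim\sigma=j}b_\sigma=k_p(D_p)+\dim V_p(D_p)+\kappa\leq r_j+\beta_{d-j}+r_{j+1}.$$
Subtracting (\ref{count}) gives (\ref{inequality}). Equality forces (\ref{tight}) and $\kappa=r_{j+1}$.

For $j=d-1$, equality gives $\kappa=r_d=k_0(D_0)=f_d-1$. Hence $\beta_d=1$, and any two $d$-cells are joined by a sequence of $d$-cells in which neighbors share a $(d-1)$-cell. If $b_\sigma=1$ for all $(d-1)$-cells, each of them lies in exactly two $d$-cells. A non-zero $d$-cycle then has no zero coefficient.
\end{proof}

\begin{lemma}\label{neighbor lemma}
Let $0\leq p\leq d-1$. If $k_p(\oL)<k_p(D_p)$ whenever $\oL\neq D_p$, then $b_\sigma\geq1$ for all cells of dimensions $d-p$ and $d-p-1$.
\end{lemma}

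\begin{proof}
Suppose $W_\sigma=0$. If $\dim\sigma=d-p$, let $L=K^{(d-p-1)}\cup\sigma$. By (\ref{blocks}), $H_p(\oL)\to H_p(D_p)$ is an isomorphism. If $\dim\sigma=d-p-1$, let $L=K^{(d-p-1)}\sm\sigma$. By (\ref{blocks}), $H_p(D_p)\to H_p(\oL)$ is injective. In both cases $k_p(\oL)\geq k_p(D_p)$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{main theorem}]
Theorem \ref{duality theorem} shows that (a) implies (b), and specializing variables shows that (b) implies (c). Assume (c). By lemma \ref{bound lemma}, for $1\leq j\leq d$:
\begin{equation}\label{maximum}
\max_L k_{d-j}(\oL)=r_j,\ \text{ with a unique maximizer if $j=1$ or $K$ is pure.}
\end{equation}
In particular (\ref{inequality}) holds for all $0\leq j\leq d$.

Call $j$ \emph{good} if $b_\sigma\geq1$ for all cells of dimensions $j$ and $d-j$. The right-hand sides of (\ref{inequality}) for $j$ and $d-j$ add up to zero. So if $j$ is good, then $b_\sigma=1$ in both dimensions, $\beta_j=\beta_{d-j}$, and (\ref{tight}) holds for both $j$ and $d-j$.

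\smallskip
\emph{Step 1: $0$ is good and $K$ is pure.} For any $L$,
$$k_{d-1}(\oL)=\dim\coker\big(H_d(K)\to H_d(K,\oL)\big).$$
A simplex of $\overline{L^{(0)}}$ which is not in $\oL$ is a flag starting at a cell of positive dimension, so it has dimension less than $d$. Hence $H_d(K,\oL)$ injects into
$$H_d\big(K,\overline{L^{(0)}}\big)=\bigoplus_{v\in L^{(0)}}W_v,$$
which is a quotient of $H_d(K,D_{d-1})$. It follows that $k_{d-1}(\oL)\leq k_{d-1}(D_{d-1})$. By (\ref{maximum}), $D_{d-1}$ is the unique maximizer, and lemma \ref{neighbor lemma} gives $b_v\geq1$ for all vertices. The $d$-cells have $b_\sigma=1$, so $0$ is good.

In particular $\beta_d=\beta_0=1$ and $r_d=f_d-1$. If $L$ consists of all non-maximal cells, then $\oL$ has one point for each maximal cell. By (\ref{maximum}) there are at most $r_d+1=f_d$ maximal cells, so $K$ is pure.

\smallskip
\emph{Step 2: every $j$ is good.} Suppose $j-1$ is good, where $1\leq j\leq d$. The equalities (\ref{tight}) for $j-1$ and for $d-j+1$ give
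$$k_{d-j}(D_{d-j})=r_j,\qquad k_{j-1}(D_{j-1})=r_{d-j+1}.$$
By (\ref{maximum}), $D_{d-j}$ and $D_{j-1}$ are the unique maximizers of $k_{d-j}$ and $k_{j-1}$. Lemma \ref{neighbor lemma} applied to the first gives $b_\sigma\geq1$ in dimension $j$, and applied to the second it gives $b_\sigma\geq1$ in dimension $d-j$. So $j$ is good.

Thus $b_\sigma=1$ for all cells, and by lemma \ref{inequality lemma} there is a fundamental class $\mu$. By (\ref{tight}) and lemma \ref{cap lemma}(3), the corresponding map $\Phi$ is onto in every degree. Since $\beta_j=\beta_{d-j}$, it is bijective.

\smallskip
\emph{Step 3: the lower local homology vanishes.} Suppose not. Let $q$ be the largest integer such that $h_q(\sigma)\neq0$ for some cell $\sigma$ with $q<d-\dim\sigma$. Purity gives $q\geq1$, so $i=d-q$ satisfies $1\leq i\leq d-1$. By lemma \ref{cap lemma}, $H_{q+1}(Q(L,\emptyset))=0$ for every subcomplex $L$. Therefore in the commutative square
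$$\begin{CD}
H^i(K) @>>> H^i(L)\\
@V{\Phi}VV @VV{\varphi}V\\
H_q(K) @>>> H_q(K,\oL)
\end{CD}$$
the right-hand map is injective. The left-hand map is bijective, so the two horizontal maps have the same rank. Their cokernels have dimensions $k_i(L)$ and $k_{d-1-i}(\oL)$. Hence for every $L$,
\begin{equation}\label{termwise}
k_{d-1-i}(\oL)-k_i(L)=\dim H_q(K,\oL)-\dim H^i(L)\geq0.
\end{equation}

Now let $L$ be the closed cell $\sigma$. Then $H^i(L)=H^{i+1}(L)=0$, so $H_q(K,\oL)\cong H_q(Q(L,\emptyset))$. Apply (\ref{Q sequence}) to $\emptyset\subset\partial\sigma\subset L$. Since $H_{q+1}(Q(\partial\sigma,\emptyset))=0$, the group $H_q(Q_\sigma)=h_q(\sigma)\neq0$ injects into $H_q(Q(L,\emptyset))$. So (\ref{termwise}) is strict for this $L$. Summing over all subcomplexes shows that the two derivatives in (c) differ, a contradiction.
\end{proof}

\section{The four-variable polynomial of a singular space}\label{middle section}

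In this section $K$ is pure of dimension $d=2n$. The specialization of (\ref{KR duality}) to $A=B=1$ is
\begin{equation}\label{two variables}
P_K(X,Y,1,1)=P_{K^*}(Y,X,1,1),
\end{equation}
and it makes sense without choosing a cycle $\mu$. We first treat a fixed cell structure, using the condition
\begin{equation}\label{criterion}
b_\sigma=1\ \text{ for every $n$-cell $\sigma$},\qquad H_n(K,D_n)=0.
\end{equation}

\begin{theorem}\label{fixed complex}
The identity {\rm(\ref{two variables})} implies {\rm(\ref{criterion})}. If $\mu$ is a fundamental class, then {\rm(\ref{criterion})} implies {\rm(\ref{KR duality})}. So for such $\mu$ the three statements are equivalent.
\end{theorem}

\begin{proof}
Assume (\ref{two variables}). By lemma \ref{bound lemma}, $k_n(\oL_S)\leq r_n$ and $k_{n-1}(\oL_S)\leq r_{n+1}$ for all $S$. Moreover exactly one $S$ has $k_n(\oL_S)=r_n$, and for this $S$ we have $k_{n-1}(\oL_S)=k_n(K^{(n-1)})=0$.

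Since $H_n(\oL_S)\subset H_n(D_n)$, this $S$ is the empty set. If $b_\sigma=0$ for some $n$-cell, then $S=\{\sigma\}$ would be a second maximizer. So $b_\sigma\geq1$ for all $n$-cells, and (\ref{inequality}) for $j=n$ is an equality. This gives $b_\sigma=1$ and $V_n(D_n)=H_n(K)$. Together with $k_{n-1}(D_n)=0$, the latter says that $H_n(K,D_n)=0$.

Conversely, assume (\ref{criterion}). The map $H_{n-1}(D_n)\to H_{n-1}(K)$ is injective, so the exact sequence of the pair $(D_n,\oL_S)$ gives
\begin{equation}\label{cokernel}
k_{n-1}(\oL_S)=\dim\coker\Big(H_n(D_n)\to\bigoplus_{\sigma\in S}W_\sigma\Big).
\end{equation}
Let $\mu$ be a fundamental class. By lemma \ref{cap lemma}(3), $\varphi$ identifies $H_n(D_n)$ with $Z^n(K)$, and it identifies $H_n(\oL_S)$ with the space $H^n(K,L_S)$ of cocycles vanishing on $S$. Since $H_n(D_n)$ maps onto $H_n(K)$, the map $\Phi\colon H^n(K)\to H_n(K)$ is onto, hence bijective. As in the proof of theorem \ref{duality theorem}, it follows that
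$$k_n(\oL_S)=k_{n-1}(L_S),\qquad V_n(\oL_S)=V_n^\perp(L_S),\qquad V_n^\perp(\oL_S)=V_n(L_S).$$
Finally, the cokernel in (\ref{cokernel}) is that of $Z^n(K)\to C^n(L_S)$. This is also the cokernel of $H^n(K)\to H^n(L_S)$, because $K$ and $L_S$ have the same $(n-1)$-cells. So $k_{n-1}(\oL_S)=k_n(L_S)$, and (\ref{KR duality}) holds term by term.
\end{proof}

We now give a topological answer, with no orientability assumption. For a compact polyhedron $M$ of pure dimension $2n$, let $\Sigma$ be the set of points $x$ at which
$$\dim H_{2n}(M,M\sm x)\neq1\qquad\text{or}\qquad H_{2n-1}(M,M\sm x)\neq0.$$
By (\ref{local}) it is a union of open cells in any regular cell structure.

\begin{theorem}\label{classification}
For a compact connected polyhedron $M$ of pure dimension $2n\geq2$, the following are equivalent.
\begin{enumerate}
\item[(a)] The identity {\rm(\ref{two variables})} holds for every regular cell structure on $M$.
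\item[(b)] $\dim\Sigma<n$, and $M$ has a fundamental class $\mu$ for which $\Phi$ is bijective on $H^n(M)$ and injective on $H^{n+1}(M)$.
\end{enumerate}
In this case {\rm(\ref{KR duality})} holds for every regular cell structure and every fundamental class.
\end{theorem}

\begin{proof}
\emph{Step 1: if $\dim\Sigma<n$ and $\mu$ is a fundamental class, then {\rm(\ref{criterion})} is equivalent to the conditions on $\Phi$ in {\rm(b)}.} Let $K$ be any regular cell structure. For a cell $\sigma$ with $\dim\sigma\geq n$, we have $b_\sigma=1$ and $h_{2n-\dim\sigma-1}(\sigma)=0$. So $H_t(Q_\sigma)=0$ for $t\geq n-1$. By lemma \ref{cap lemma}, $\varphi$ induces isomorphisms
$$H^{2n-t}(K,K^{(n-1)})\cong H_t(D_n),\qquad t=n-1,\ n.$$
The group on the left is $H^{n+1}(K)$ for $t=n-1$, and it maps onto $H^n(K)$ for $t=n$. Thus $H_n(K,D_n)=0$ if and only if $\Phi$ maps $H^n(K)$ onto $H_n(K)$ and is injective on $H^{n+1}(K)$.

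By theorem \ref{fixed complex}, (b) therefore implies (a), and (a) implies the last assertion. It remains to deduce from (a) that $\dim\Sigma<n$ and that $M$ is orientable. Note that under (a) every regular cell structure satisfies (\ref{criterion}).

\smallskip
\emph{Step 2: $\dim\Sigma<n$.} Let $K$ be the barycentric subdivision of a triangulation $K_0$, and let $\tau$ be a simplex of $K_0$ of dimension at least $n$. Choose faces $c_1<\dots<c_n=\tau$ of consecutive dimensions, and a vertex $v$ of $c_1$. Note that $\dim c_1\geq1$. The flags $(c_1,\dots,c_n)$ and $(v,c_1,\dots,c_n)$ are simplices $\rho$ and $\sigma$ of $K$, of dimensions $n-1$ and $n$, whose interiors lie in the interior of $\tau$. Since $b_\sigma=1$, the local homology along $\tau$ has rank one in degree $2n$.

The complex $\dot D\rho$ is a subdivision of the join of the sphere $\partial c_1$ with the link of $\tau$, and $\hat\sigma$ corresponds to $v\in\partial c_1$. So $\dot D\rho\sm\hat\sigma$ is contractible. The point $\hat\sigma$ has the same star $D\sigma$ in $\dot D\rho$ and in $D_n$. Hence the composite
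$$\widetilde H_{n-1}(\dot D\rho)\to H_{n-1}(D_n)\to H_{n-1}(D_n,D_n\sm\hat\sigma)\cong H_{n-1}(\dot D\rho,\dot D\rho\sm\hat\sigma)$$
is injective. On the other hand the first map is zero: its image dies in $K$, because $D\rho$ is a cone, while $H_{n-1}(D_n)$ injects into $H_{n-1}(K)$. So $h_n(\rho)=0$. By (\ref{local}), the local homology along $\tau$ vanishes in degree $2n-1$. Thus the interior of $\tau$ is disjoint from $\Sigma$.

\smallskip
\emph{Step 3: $M$ is orientable.} For $n=1$ this follows from lemma \ref{inequality lemma}, since the proof of theorem \ref{fixed complex} gives equality for $j=1$. Let $n\geq2$. By step 2, each $(2n-1)$-simplex of a triangulation lies in exactly two $2n$-simplices. So the complement $M_0$ of the $(2n-2)$-skeleton is a PL manifold.

Suppose $M$ has no fundamental class. Then ${\rm char}\,F\neq2$ and $M_0$ contains an orientation-reversing circle. A regular neighborhood of this circle is the product of a M\"obius band with a $(2n-2)$-ball. Since $2n-2\geq n$, it contains a copy of $S^1\times B^n$ with the same core, where $B^n$ is an $n$-ball. Triangulate $M$ so that this copy is a subcomplex, and let $T$ be the set of $n$-simplices in its boundary $S^1\times S^{n-1}$.

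Fix an integer $\ell>|T|+\beta_n$. In each $n$-simplex not in $T$, choose a facet and insert $\ell-1$ parallel copies of it, all with the same boundary. This cuts the simplex into a row of $\ell$ cells. The result is a regular cell structure $K$ on $M$, and we show that it violates (\ref{two variables}).

The complex $L_T$ has a single $n$-cycle up to scalars, and this cycle bounds in $M$. So $k_n(L_T)=1$ and $k_{n-1}(L_T)=r_n-|T|+1$. By (\ref{two variables}) there is a set $S$ with
$$k_{n-1}(\oL_S)=1,\qquad k_n(\oL_S)=r_n-|T|+1.$$
By (\ref{tight}), $\dim H_n(D_n)=r_n+\beta_n$. So (\ref{cokernel}) gives
$$1=|S|-r_n-\beta_n+\dim H_n(\oL_S)\geq|S|-\beta_n-|T|+1.$$
Thus $|S|<\ell$, and $S$ omits at least one cell from every row.

We claim that the map in (\ref{cokernel}) is onto. If $\rho$ is an inserted cell, separating $\sigma$ from $\sigma'$, then $\dot D\rho=D\sigma\cup D\sigma'$ is the suspension of $\dot D\sigma$. It carries an $n$-cycle of $D_n$ whose non-zero components are exactly those in $W_\sigma$ and $W_{\sigma'}$. Moving along a row to an omitted cell, we see that the image contains $W_\sigma$ for every $\sigma\in S\sm T$.

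It therefore suffices to show that $H_n(D_n)$ projects onto $\bigoplus_{\sigma\in T}W_\sigma$. For $\sigma\in T$, a transverse orientation of $\sigma$ in $M_0$ determines a generator of $W_\sigma$. For an $(n-1)$-simplex $\rho$ of $S^1\times S^{n-1}$, the fundamental cycle of $\dot D\rho$ projects to the difference of the generators given by matching transverse orientations of the two simplices of $T$ adjacent to $\rho$. Now $S^1\times S^{n-1}$ is connected and orientable, and it contains a loop which reverses the orientation of $M_0$. So in the cokernel each generator equals its own negative, and hence is zero.

This proves the claim. Therefore $k_{n-1}(\oL_S)=0$, a contradiction.
\end{proof}

\section{Examples}\label{examples}

\subsection{Isolated singularities}
Suppose $K$ has dimension $2n$, has a fundamental class, and is a homology manifold away from finitely many points. These points are vertices. By (\ref{blocks}), $H_t(D_{2n-1},D_n)=0$ for $t\leq n$, so
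$$H_n(K,D_n)\cong H_n(K,D_{2n-1})\cong\bigoplus_v\widetilde H_{n-1}(\dot Dv).$$
By theorem \ref{fixed complex}, (\ref{KR duality}) holds exactly when the link of every singular point has vanishing reduced homology in degree $n-1$.

For $n\geq3$, the identity thus holds for every triangulation of the suspension of $S^1\times S^{2n-2}$. It fails for every triangulation of a pinched surface. It also fails for every triangulation of a singular complex projective threefold whose singularities are nodes, since the links are $S^2\times S^3$.

\subsection{A singular example in dimension four}
Let $g$ be the automorphism of the $2$-torus with matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $M$ be the mapping torus of the suspension of $g$. This is an oriented pseudomanifold, and $\Sigma$ consists of two circles.

Since $\det(g-1)=-1$, the Wang sequence shows that over any field $M$ has the homology of $S^1\times S^3$. A generator of $H^3(M)$ is non-zero on the fiber, so its product with the class pulled back from the circle is non-zero. Hence $\Phi$ is injective on $H^3(M)$, while $H^2(M)=0$. By theorem \ref{classification}, every triangulation of $M$ satisfies (\ref{KR duality}). By theorem \ref{main theorem}, none satisfies the duality for $\cP$.

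\section{Generalizations}\label{generalizations}

\subsection{Intersection homology}
Let $K$ be an oriented pseudomanifold: a pure simplicial complex with a fundamental class, in which each $(d-1)$-simplex lies in exactly two $d$-simplices. Stratify $K$ by its skeleta of codimension at least two. Let $p$ be a perversity in the sense of \cite{GM}, with complement $p'(c)=c-2-p(c)$.

We use excision, Mayer--Vietoris sequences, invariance under stratum-preserving homotopy, and the following two facts \cite[Sections 2 and 6]{FM}. Here $I_pH^i$ is the linear dual of $I^pH_i$.

\medskip
{\sl Cone formula.} Let $Y$ be a compact pseudomanifold of dimension $c-1$. The inclusion of $Y$ into its open cone induces an isomorphism on $I^pH_i$ for $i<c-1-p(c)$, and $I^pH_i$ of the cone vanishes for all other $i$.

\medskip
{\sl Poincar\'e duality.} For open $U\subset K$, the cap product gives an isomorphism $\mathcal D\colon I_pH^i_c(U)\to I^{p'}H_{d-i}(U)$, natural under inclusions of open sets.

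\medskip
The complexes $L$ and $\oL$ have open neighborhoods $U(L)=K\sm\oL$ and $U(\oL)=K\sm L$. Let $k_i^p(N)$ be the dimension of the kernel, and $V_i^p(N)$ the image, of $I^pH_i(U(N))\to I^pH_i(K)$. For manifolds these agree with $k_i(N)$ and $V_i(N)$.

\begin{lemma}\label{IH lemma}
If $\{N,N'\}=\{L,\oL\}$, then
$$k_i^p(N)=k^{p'}_{d-1-i}(N'),\qquad V^{p'}_{d-i}(N')=\mathcal D\big(\ann V_i^p(N)\big).$$
\end{lemma}

\begin{proof}
Let $t\colon K\to[0,1]$ be $0$ on $N$, $1$ on $N'$, and linear on the barycentric subdivision. The compact sets $t^{-1}[\epsilon,1]$ exhaust $U(N')$. Rescaling $t$ along join lines shows that $t^{-1}[0,\epsilon)\subset U(N)$ is a stratum-preserving homotopy equivalence. By excision, $I_pH^i_c(U(N'))\cong I_pH^i(K,U(N))$. So $\mathcal D$ identifies the map $I_pH^i(K,U(N))\to I_pH^i(K)$ with $I^{p'}H_{d-i}(U(N'))\to I^{p'}H_{d-i}(K)$. Now compare kernels and images, as in theorem \ref{duality theorem}.
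\end{proof}

For $d=2n$, define $P^p_K$ and $P^p_{K^*}$ as in (\ref{four variables}), with exponents $k^p_{n-1}$ for $X$ and $k_n^{p'}$ for $Y$, and with $V_n=V_n^p$ and $V_n^\perp=\mathcal D(\ann V_n^{p'})$.

In any dimension, let $m(c)=\lfloor c/2\rfloor-1$ be the lower middle perversity, and let $\iota\colon I^mH\to I^{m'}H$ be the natural map. Define $\cP^m$ as in definition \ref{definition P}, using $k_i^m$, $V_i^m$ and
$$V_i^\perp=\iota^{-1}\mathcal D(\ann V^m_{d-i}),$$
which is the orthogonal complement of $V^m_{d-i}$ under the intersection pairing on $I^mH_*(K)$. Recall that $K$ is a \emph{Witt space} if $I^mH_e(Y)=0$ for every link $Y$ of a simplex with $\dim Y=2e>0$. In that case $\iota$ is an isomorphism on every open subset \cite{Siegel}, \cite[Chapter 9]{Friedman}.

\begin{theorem}\label{IH theorem}
Let $K$ be an oriented pseudomanifold.
\begin{enumerate}
\item[(a)] If $d=2n$, then $P^p_K(X,Y,A,B)=P^p_{K^*}(Y,X,B,A)$ for every perversity $p$.
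\item[(b)] $\cP^m_K(\mathbf X,\mathbf A,\mathbf B)=\cP^m_{K^*}(\mathbf X^{\rm rev},\mathbf B,\mathbf A)$ if and only if $K$ is a Witt space.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{IH lemma} gives (a) term by term. It also gives the identity in (b) when $\iota$ is an isomorphism on all open sets.

Suppose the identity in (b) holds and $K$ is not a Witt space. Let $e\geq1$ be the least integer for which some simplex $\sigma$ has a $2e$-dimensional link $Y$ with $I^mH_e(Y)\neq0$. We claim that on every set $U=K\sm L$, the map $\iota$ is bijective in degrees less than $e$ and surjective in degree $e$.

Use induction on the number of open simplices in $U$. If $U$ has more than one minimal simplex, it is a union of two smaller sets of the same kind, and the claim follows from the Mayer--Vietoris sequence and the five lemma. Otherwise $U$ is empty or is the open star of a simplex $\tau$, of some codimension $c$. If $c\leq1$, this star is non-singular. If $c\geq2$, apply the induction hypothesis to $U\sm\tau$ and use the cone formula. The two perversities truncate in the same degree, unless $c=2a+1$. In that case they differ only in degree $a$, where $\iota$ is the map from $I^mH_a$ of the link to zero. This map is surjective, and it is bijective if $a<e$. The claim follows.

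Next, the term $L=\emptyset$ has $s_e^\perp=\dim I^mH_e(K)$. So some $\oL$ has $s_e(\oL)=\dim I^mH_e(K)$, which forces $V_e^\perp(\oL)=0$. Since $V_e^\perp$ always contains the kernel of $\iota$ on $I^mH_e(K)$, this kernel is zero. Combined with the claim, this gives for every $L$
$$k_e^m(\oL)=k_e^{m'}(\oL)+\dim\ker\big(I^mH_e(K\sm L)\to I^{m'}H_e(K\sm L)\big).$$
The last term is positive when $K\sm L$ is the open star of $\sigma$. By lemma \ref{IH lemma},
$$\sum_L k_e^m(\oL)>\sum_L k_e^{m'}(\oL)=\sum_L k^m_{d-1-e}(L).$$
This contradicts the identity in (b), differentiated in $X_{d-1-e}$ and evaluated with all variables equal to $1$.
\end{proof}

\subsection{Torsion weights}
Let $K$ be a closed oriented manifold, and put
$$w_j(N)=|\tor H_{j-1}(N;\mathbb Z)|\cdot|\tor H_j(K,N;\mathbb Z)|.$$
Lefschetz duality gives $H_{d-i}(\oL;\mathbb Z)\cong H^i(K,L;\mathbb Z)$ and $H_{d-i}(K,\oL;\mathbb Z)\cong H^i(L;\mathbb Z)$. By the universal coefficient theorem, $w_j(L)=w_{d-j}(\oL)$. So theorem \ref{duality theorem} remains true when the terms on the two sides are given these weights. For a sphere and $1\leq j\leq d-1$, the weight is $|\tor H_{j-1}(N;\mathbb Z)|^2$. Thus the duality theorem of \cite[Theorem 3.4]{BBC} extends to all closed oriented triangulated manifolds.

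\section{Remarks and questions}\label{questions}

The following points are not settled by our arguments.

{\bf 1.} Whitney's planarity criterion allows an abstract dual, whereas theorem \ref{main theorem} compares $K$ with its own dual block complex. Suppose that $\cP_K(\mathbf X,\mathbf A,\mathbf B)=\cP_{J}(\mathbf X^{\rm rev},\mathbf B,\mathbf A)$ for some regular cell complex $J$ of the same dimension. Must $K$ be a homology manifold?

{\bf 2.} For a manifold which is not orientable over $F$, theorem \ref{classification} produces one cell structure violating (\ref{two variables}). For $n\geq2$ we do not know whether every cell structure violates it.

{\bf 3.} The proof of theorem \ref{IH theorem}(b) uses the variables $\mathbf A$ and $\mathbf B$ once. Do the variables $\mathbf X$ alone detect Witt spaces, as they detect homology manifolds?

\end{document}
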